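\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{{\rm St}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\Sym}{{\rm S}}
\newcommand{\Alt}{{\rm A}}

\begin{document}

\title[The local conjecture for principal blocks]{The local conjecture on
Brauer character degrees holds for principal blocks at large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and Willems conjectured that $\dim B\le l(B)|D|\sum\varphi(1)^2$ for a
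$p$-block $B$ with defect group $D$, where $\varphi$ ranges over the $l(B)$
irreducible Brauer characters of $B$. We prove this for the principal block of
every finite group, provided that $p$ exceeds an absolute constant.

In fact the factor $l(B)$ can be omitted. The resulting inequality is sharp,
and equality holds exactly for the $p$-solvable groups of $p$-length at most
one.
\end{abstract}

\maketitle

\section*{Introduction}

The dimension of a block of a finite group is the sum of the squares of its
ordinary character degrees. Much less is known about the corresponding sum for
Brauer characters, whose degrees have not been determined even for symmetric
groups. This paper gives a sharp lower bound for that sum in the principal
block.

Let $\kk$ be an algebraically closed field of characteristic $p$. For a block
$B$ of a finite group $G$ over $\kk$, let $\Irr_p(B)$ be the set of its
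irreducible Brauer characters and let $l(B)=|\Irr_p(B)|$. Willems \cite{W}
conjectured that $|G|_{p'}\le\sum_{\varphi\in\Irr_p(G)}\varphi(1)^2$. Holm and
Willems called this the Global Conjecture and proposed a version for blocks.
\medskip

\noindent{\bf Local Conjecture} \cite{HW}. {\em If $B$ has defect group $D$,
then
$$\frac{\dim B}{l(B)|D|}\le\sum_{\varphi\in\Irr_p(B)}\varphi(1)^2,$$
and the two sides agree precisely when $l(B)=1$.}
\medskip

They proved it for $l(B)=1$, for $p$-solvable groups, for cyclic defect groups
and for tame blocks. Zeng \cite{Z} treated certain blocks covering a block with
one simple module. The inequality for the trace of the Cartan matrix, suggested
in \cite{HW} as a route to the general case, was disproved by Navarro and
Sambale \cite{NS}. Recently Li and Zhang \cite{LZ} reduced a weakened form of
the conjecture to quasi-simple groups when $D$ is abelian, and proved that form
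for abelian $2$-groups $D$.

Our main result needs no hypothesis on the group or on its Sylow subgroups.
\medskip

\noindent{\bf Theorem 1.} {\em There is an absolute constant $p_0$ with the
following property. Let $p\ge p_0$, let $G$ be any finite group, and let $B$ be
its principal $p$-block, with defect group $D$. Then
\begin{equation}\label{main}
\frac{\dim B}{|D|}\le\sum_{\varphi\in\Irr_p(B)}\varphi(1)^2,
\end{equation}
with equality if and only if $G$ is $p$-solvable of $p$-length at most $1$.

In particular the Local Conjecture holds for $B$, including its assertion on
equality, and
$$\frac{\dim B}{l(B)|D|}\le\max_{\varphi\in\Irr_p(B)}\varphi(1)^2.$$}
\medskip

Inequality (\ref{main}) is the one obtained in \cite{HW} for $p$-solvable
groups and for cyclic defect groups. It needs some condition on $p$, since it
fails for the principal $2$-block of $\Alt_5$ \cite[1.2]{HW}. We do not compute
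$p_0$, and we do not settle the conjecture for non-principal blocks or for small
primes.

The proof depends on the classification of finite simple groups. To control the
quotient of $G$ by its generalized Fitting subgroup we need a twisted form of
the Global Conjecture.
\medskip

\noindent{\bf Proposition 2.} {\em For $p\ge p_0$, the squares of the
dimensions of the simple modules of any twisted group algebra $\kk_\alpha X$
add up to at least $|X|_{p'}$.}
\medskip

Tong-Viet \cite{TV} reduced the Global Conjecture to this statement for simple
$X$. Malle \cite{M} proved it for $p=2$, for groups of Lie type in non-defining
characteristic, and in most cases in defining characteristic. We supply the
remaining cases for large $p$. Most of the work lies in the next result.
\medskip

\noindent{\bf Theorem 3.} {\em For $p\ge p_0$, inequality {\rm(\ref{main})}
holds strictly for the principal block of every non-abelian simple group of
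order divisible by $p$.}
\medskip

Here one has to find large simple modules in a prescribed block without knowing
its decomposition matrix. For symmetric groups we reach the principal block by
branching from suitable $p$-cores. For large weight, these cores come from a
discrete version of the variational problem of Logan--Shepp and Vershik--Kerov
\cite{LS,VK}, with a periodic constraint of the kind studied in \cite{NO}. For
classical groups of large rank we use Bessel and Fourier--Jacobi coefficients,
following the pattern of \cite[\S\S15, 16]{GGP}. For groups of bounded rank we
use the tilting representations of Eteve \cite{E}.

\section{Reduction to simple groups}

In this section we deal with the easy simple groups, and deduce Theorem 1 and
Proposition 2 from the results of the later sections.
\medskip

\noindent{\bf 1.1 Conventions.} Throughout, $p$ is sufficiently large. In
particular it does not divide the order of a sporadic group or of the Tits
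group. The positive constants $c,C$ and the constants implied by $O(\cdot)$ are
absolute unless a subscript says otherwise. We write $B_0(G)$ for the principal
block. For a finite-dimensional $\kk$-algebra $A$ put
$$s(A)=\dim A/J(A),\qquad \tau(A)=\dim A/s(A).$$
Thus (\ref{main}) reads $\tau(B)\le|D|$.
\medskip

\noindent{\bf 1.2 Clifford theory.} Let $N\unlhd G$ and let $e$ be a
$G$-invariant central idempotent of $\kk N$. Then
$\dim\kk Ge=|G:N|\dim\kk Ne$, and Clifford theory gives
\begin{equation}\label{cliff}
s(\kk Ge)=\sum_{\theta\in\Irr_p(\kk Ne)}|G:G_\theta|\,\theta(1)^2\,
s(\kk_{\alpha_\theta}[G_\theta/N])
\end{equation}
for suitable cocycles $\alpha_\theta$. So if Proposition 2 holds for the
subgroups of $G/N$, then
\begin{equation}\label{up}
\tau(\kk Ge)\le|G:N|_p\,\tau(\kk Ne).
\end{equation}
By \cite[Lemma 2.4]{LZ} we also have
\begin{equation}\label{coprime}
\tau(B_0(G))=\tau(B_0(N))\quad\mbox{if } p\nmid|G:N|.
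\end{equation}

\noindent{\bf 1.3 Cyclic Sylow subgroups.} Blocks with a cyclic defect group
$D$ satisfy $\tau(B)\le|D|$, by Kiyota and Wada \cite{KW}; see also
\cite[Proposition 3.1]{HW}. In the proof given in \cite{HW}, equality requires
equality in the Cauchy--Schwarz inequality, so all Brauer degrees in $B$ must
agree. For the principal block of a perfect group this means $l(B)=1$, and the
group is $p$-nilpotent. Hence Theorem 3 holds when the Sylow $p$-subgroups are
cyclic.
\medskip

\noindent{\bf 1.4 Defining characteristic.} Let $G$ be a simply connected group
of Lie type over $\F_q$, with $p\mid q$. Suppose that the algebraic group has
rank $r$ and $N$ positive roots, and let $\theta\in\Irr(Z(G))$. We claim that
some simple module $L\ne\St$ over $\theta$ has $(\dim L)^2>|G/Z(G)|_{p'}$.

For $r=1$ take the modules of dimensions $q(p-2)/p$ and $q(p-1)/p$. For $r\ge2$
there is a non-trivial simple module $V$ over $\theta$ whose highest weight is
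minuscule or is the highest short root, and $\dim V\le4^r$. The Steinberg
character vanishes on no $p$-regular element, so $\St\otimes V$ is not a
multiple of $\St$. It therefore has a simple quotient $L\ne\St$, and
$\St$ embeds in $L\otimes V^*$. As $N-r\ge r/2$, we get
$(\dim L)^2\ge q^{2N}/16^r>2q^{N+r}\ge|G|_{p'}$.

For $\theta=1$ the module $L$ lies in the principal block \cite[8.5]{H}. This
proves Theorem 3 in defining characteristic.
\medskip

\noindent{\bf 1.5 Proof of Proposition 2.} Write
$\kk_\alpha X=\kk\hat Xe_\theta$, where $\hat X$ is a central extension of $X$
by a $p'$-group and $\theta$ is a linear character of that group. By induction
and (\ref{up}) we may assume that $X$ is non-abelian simple of order divisible
by $p$, and then that $\hat X$ is quasi-simple and $\theta$ is faithful.
Defining characteristic is covered by 1.4, non-defining characteristic by
\cite[Theorem 4.3]{M}, and alternating groups by Proposition \ref{alt} below.

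We note that $s(\kk X)>|X|_{p'}$ for all these simple groups. In non-defining
characteristic this follows from 1.3 if the Sylow subgroups are cyclic.
Otherwise the proof in \cite{M} counts only characters of defect zero, and we
may add the trivial character.
\medskip

\noindent{\bf 1.6 Proof of Theorem 1.} We may assume that $O_{p'}(G)=1$. Let
$N=F^*(G)=O_p(G)E(G)$. Then $N/O_p(G)$ is a direct product of non-abelian simple
groups $S_i$ of order divisible by $p$. Since $N/C_N(O_p(G))$ is a $p$-group,
$B_0(N)$ dominates only the principal block of this product \cite[9.10]{N}.
Theorem 3 gives
$$\tau(B_0(N))=|O_p(G)|\prod_i\tau(B_0(S_i))\le|N|_p,$$
with strict inequality if $E(G)\neq1$.

Let $Q$ be a Sylow $p$-subgroup of $N$ and put $M=NC_G(Q)$. This is normal in
$G$ by the Frattini argument. The group $C_G(Q)$ centralizes $O_p(G)$ and
normalizes every component. As $C_G(N)\le N$, the Schreier conjecture shows
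that $M/N$ is solvable. Pass from $N$ to $M$ along a subnormal series with prime
indices. Use (\ref{coprime}) at the steps of index prime to $p$, and use
(\ref{up}) at the others, where the covering block is unique. Finally, $M$
contains the centralizer in $G$ of one of its Sylow $p$-subgroups, so $B_0(G)$
is the only block covering $B_0(M)$. One more application of (\ref{up}) yields
$$\tau(B_0(G))\le|G:N|_p\,\tau(B_0(N))\le|G|_p.$$

Suppose that equality holds. Then $N=O_p(G)$, so $\kk G$ is a single block and
$s(\kk G)=|G|_{p'}$. By (\ref{cliff}) and Proposition 2, this equality passes
to normal subgroups, and also to quotients (consider the term $\theta=1$). By
the last paragraph of 1.5, $G$ is $p$-solvable. Its Sylow $p$-subgroup is then
normal, by the $p$-solvable case of the Global Conjecture \cite{W}. Conversely,
if $D\unlhd G$ and $O_{p'}(G)=1$, then $B=\kk G$ and $s(B)=|G:D|$.

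The inequality of the Local Conjecture is now strict for $l(B)>1$, and it is an
equality for $l(B)=1$ by \cite[Theorem 1(a)]{HW}. \qed

\section{Symmetric groups: blocks of small weight}\label{Sec-small}

Let $B$ be the principal block of $\Sym_n$, where $n=pw+r$ with $0\le r<p$ and
$w\ge1$. This section and the next prove the following result. By
(\ref{coprime}) it gives Theorem 3 for alternating groups.

\begin{Proposition}\label{sym} We have $\tau(B)<p^w$.
\end{Proposition}

For a partition $\lambda$, let $H(\lambda)$ be the product of its hook lengths
and let $f^\lambda=|\lambda|!/H(\lambda)$. Put
$\pl(\lambda)=(f^\lambda)^2/|\lambda|!$, and similarly $\pl(L)=(\dim L)^2/m!$
for a simple $\kk\Sym_m$-module $L$.

Let $\rho_\lambda$ be the indicator function of the set of {\em beads}
$\{\lambda_i-i\mid i\ge1\}\subset\Z$. The residue classes $i=0,\dots,p-1$ are
the {\em runners}. Runner $i$ has {\em charge}
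$c_i=\sum_{x\equiv i}(\rho_\lambda-\rho_\emptyset)(x)$. The charges add up to
zero and determine the $p$-core, whose beads are the $i+pt$ with $t<c_i$. Define
the {\em level} of $\lambda$, or of its block, to be its $p$-weight plus
$\frac12\sum c_i^2$. Then
\begin{equation}\label{size}
|\lambda|=p\cdot\mbox{level}+\sum ic_i .
\end{equation}
The charges $c_i^0$ of $B$ are zero, except that $c^0_{r-1}=1$ and
$c^0_{p-1}=-1$ if $r>0$.

\begin{Lemma}\label{branch} Let $L$ be a simple $\kk\Sym_m$-module in a block
with charges $c_i$, and put $c_{-1}=c_{p-1}+1$.
\begin{enumerate}
\item[(a)] Let $I$ be a set of residues, no two adjacent, with $c_{i-1}>c_i$
for $i\in I$. Move one unit of charge from runner $i-1$ to runner $i$ for each
$i\in I$. The resulting block of $\Sym_{m'}$, $m'=m+|I|$, has a simple module
$L'$ whose restriction has $L$ as a composition factor at least $|I|!$ times. In
particular $\pl(L')/\pl(L)\ge|I|!^2/m'^{|I|}\ge e^{-2\sqrt{m'}}$.
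\item[(b)] If $c_{i-1}<c_i$, then the block of $\Sym_{m-1}$ obtained by the
opposite move has a simple module $L'$ with $\pl(L')\ge\pl(L)/m$.
\end{enumerate}
Moves with $i\ne0$ preserve the level.
\end{Lemma}

\begin{proof} The functors $E_i,F_i$ of $i$-restriction and $i$-induction are
biadjoint. On Grothendieck groups, $[E_i,F_i]$ acts on the block of $L$ as
$c_{i-1}-c_i$, and $E_i,E_j$ commute for non-adjacent $i,j$ \cite{K}. So in (a)
the module $(\prod_{i\in I}F_i)L$ is non-zero. If $L'$ is a simple quotient of
it, then $L$ occurs in $(\prod E_i)L'$ for each of the $|I|!$ orders of the
factors. In (b) we have $E_iL\ne0$, and we take a simple submodule. The last
assertion follows from (\ref{size}).
\end{proof}

The next formula is a rim hook version of Kerov's description of the transition
measure of a diagram.

\begin{Lemma}\label{hook} For a partition $\nu$ and $d\ge1$ put
$R(z)=\prod_x(z-x)^{\rho_\nu(x-d)-\rho_\nu(x)}$. Let $Z_i$ be the set of zeros
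of $R$ congruent to $i$ modulo $d$. If $y$ is a zero and $\lambda$ is obtained
by moving the bead $y-d$ to $y$, then
$$\frac{H(\nu)}{H(\lambda)}=\frac1d\,\Bigl|\Res_y\frac1R\Bigr|
\le\frac1d\prod_{i\not\equiv y}\frac1{\dist(y,Z_i)}\le\frac{2^d}{d!}.$$
\end{Lemma}

\begin{proof} The equality follows from
$1/H=\prod_{i<j}(\beta_i-\beta_j)/\prod\beta_i!$ for a set of $\beta$-numbers.
Write $R=\prod R_i$ according to residues. The zeros and poles of $R_i$
alternate, beginning and ending with a zero. Hence $1/R_i$ is a convex
combination of the functions $1/(z-x)$ with $x\in Z_i$, which gives the first
inequality. The product of the distances is at least
$\lfloor\frac{d-1}2\rfloor!\,\lceil\frac{d-1}2\rceil!$.
\end{proof}

We now prove Proposition \ref{sym} for $w\le\eta p$, where $\eta\le10^{-3}$ is
an absolute constant chosen in Step 1. Put $\epsilon=10^{-6}$,
$\delta=\epsilon^2/4$, $g_0=2^{p-1}/(p-1)!$ and
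$$M=\{y\in\Z\mid|y-\tfrac{p-1}2|\le\epsilon p\}.$$

\noindent{\it Step 1. Adding one hook.} Let $\nu$ have $p$-core $(r)$ and weight
less than $w$. Take $d=p$ and put $g(y)=|\Res_y1/R|$ for the zeros $y$. We claim
that, if $\eta$ is small enough,
\begin{equation}\label{g}
\begin{gathered}
g(y)\le e^{\delta p}g_0\ \mbox{ for all } y,\qquad
g(y)\le e^{(\delta-2\epsilon^2)p}g_0\ \mbox{ for } y\notin M,\\
g(y)\ge e^{-\delta p}g_0\ \mbox{ for some } y\in M.
\end{gathered}
\end{equation}
Call a runner {\em touched} if $\rho_\nu\ne\rho_\emptyset$ on it. At most $w+1$
runners are touched, and $Z_i=\{i\}$ for the others. Let $t$ be the number of
touched runners not containing $y$. The product of their distances
$\dist(y,Z_i)$ is at least $t!/2^t$. If $y^*$ is the point of $[0,p-1]$ nearest
to $y$, then Lemma \ref{hook} gives
$$g(y)\le\frac{p\,(2p)^t}{t!}\cdot\frac1{y^*!\,(p-1-y^*)!}
\le e^{\delta p}g_0\exp\bigl(-2(y^*-\tfrac{p-1}2)^2/p\bigr).$$
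This proves the upper bounds.

Let $z_j$ be the positions at which $p$-hooks are added in building $\nu$ from
$(r)$. Then
\begin{equation}\label{R}
R(z)=\prod_{i=0}^{p-1}(z-i)\cdot\frac{(z-r+1-p)(z+1)}{(z-r+1)(z-p+1)}\cdot
\prod_j\Bigl(1-\frac{p^2}{(z-z_j)^2}\Bigr).
\end{equation}
At least $\sqrt\eta\,p$ untouched runners $y$ lie within $\sqrt\eta\,p$ of
$(p-1)/2$. For each $j$, the average over them of
$\log\max(1,p^2/(y-z_j)^2)$ is $O(\log(1/\eta))$. So for one of them the last
two factors of (\ref{R}) have a product of absolute value at most
$2p^2\exp(O(\eta\log(1/\eta))p)$. Moreover
$\binom{p-1}y\ge2^{p-1}e^{-O(\eta p)}/p$. This proves (\ref{g}).
\smallskip

\noindent{\it Step 2. The dominant partitions.} For a $w$-element set
$A\subseteq M\setminus\{r-1\}$, let $\lambda_A$ be obtained from $(r)$ by moving
the bead $a-p$ to $a$ for each $a\in A$. Let $\lambda$ belong to $B$ and not be
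of this form. A node of content $j$ in the $i$th component of its $p$-quotient
corresponds to a hook at the position $i+p(c^0_i+j)$, and for each $i$ at most
one of these positions lies in $M$. Hence we can remove one or two hooks from
$\lambda$ so that the last one removed lies outside $M$. Add the same number of
hooks at the positions given by the lower bound in (\ref{g}). We obtain
$\lambda'$ in $B$ with $f^\lambda\le e^{-\epsilon^2p}f^{\lambda'}$. Each
$\lambda'$ arises at most $p^5$ times, and so
$$\sum_{\lambda\in B}f^\lambda\le2\sum_Af^{\lambda_A}.$$

\noindent{\it Step 3. Separating the hooks.} Let $M^+$ be the set of $y\in M$
with $(-1)^y(y-r+1)>0$. Take $\nu=\lambda_{A'}$ with $|A'|=w-1$. By (\ref{R}),
the residues of $1/R$ have one sign on $M^+$ and the opposite sign on
$M\setminus M^+$. The sum of all residues is zero, and by (\ref{g}) those
outside $M$ contribute at most $\frac13\sum_{y\in M}g(y)$ in absolute value.
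Hence $\sum_Mg\le3\sum_{M^+}g$. Applying this to one coordinate at a time, in a
sum over ordered $w$-tuples, gives
$$\sum_Af^{\lambda_A}\le3^w\sum_{A\subseteq M^+}f^{\lambda_A}.$$

\noindent{\it Step 4. Passing to cores.} Let $A\subseteq M^+$. In $\lambda_A$
move the bead $a$ to $a-1$ for each $a\in A$ with $a<r-1$, and the bead $a-p+1$
to $a-p$ for each $a\in A$ with $a>r-1$. These moves involve disjoint pairs of
runners, and they avoid the runners $r-1$ and $p-1$. The result is a $p$-core
$\mu_A$ of $n-w$ with charges $(1,-1)$ on each pair, and it determines $A$.

In Frobenius coordinates $(a_i\mid b_i)$ one has
\begin{equation}\label{frob}
\frac1H=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}
{\prod_ia_i!\,b_i!\prod_{i,j}(a_i+b_j+1)} .
\end{equation}
Our moves lower by one some of the smallest arms and some of the smallest
non-zero legs. There are $w$ of these in all, each at least $p/4$. The only
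factors of the numerator that decrease are differences with a leg $0$, and each
is at worst halved. So $H(\lambda_A)\ge(p/8)^wH(\mu_A)$. As $n\le2pw$, we get
$$w!\,f^{\mu_A}\ge w!\,(p/8n)^wf^{\lambda_A}\ge50^{-w}f^{\lambda_A}.$$
By Lemma \ref{branch}(a), the simple module labelled by $\mu_A$ occurs at least
$w!$ times in the restriction of some simple module of $B$. Therefore
$s(B)\ge\sum_{A\subseteq M^+}(w!f^{\mu_A})^2$. Steps 2 and 3 and the
Cauchy--Schwarz inequality now give
$$\dim B\le\Bigl(\sum_{\lambda\in B}f^\lambda\Bigr)^2
\le4(9|M|)^w\sum_{A\subseteq M^+}(f^{\lambda_A})^2
\le4(22500|M|)^ws(B)<p^ws(B).$$

\section{Symmetric groups: blocks of large weight}\label{Sec-large}

This section proves Proposition \ref{sym} for $w\ge\eta p$. We minimize a convex
relaxation of the hook product, show that the minimizer decreases along each
runner, and round it to a $p$-core.

A {\em density} is a function $\rho:\Z\to[0,1]$ such that $\rho-\rho_\emptyset$
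has finite support and sum zero. Its {\em height} is
$h_\rho(x)=\sum_{y\ge x}(\rho-\rho_\emptyset)(y)\ge0$, and its {\em size} is
$|\rho|=\sum_xh_\rho(x)$. Thus $|\rho_\lambda|=|\lambda|$. Let
$$\kappa(j)=\sum_{i=1}^{|j|}\frac2{2i-1},$$
so that $\kappa(j)=\log|j|+\gamma+O(j^{-2})$ for $j\ne0$ and a constant
$\gamma$. Define
$$\cE(\rho)=\sum_{x>y}\rho(x)(1-\rho(y))\kappa(x-y),\qquad
\Phi(\rho)=2\cE(\rho)-2\gamma|\rho|-\log|\rho|!\,,$$
the latter for integral size. Finally put $u_d(x)=\rho(x-d)-\rho(x)$, and let
$V_d$ be the convolution $\kappa*u_d$.

\begin{Lemma}\label{energy}
\begin{enumerate}
\item[(a)] $-\log\pl(\lambda)=\Phi(\rho_\lambda)+O(\sqrt{|\lambda|})$.
\item[(b)] The function $\cE$ is quadratic and convex. Its derivative in the
direction which moves mass from $x-d$ to $x$ is $V_d(x)$. We have
$V_d(x)=d\kappa(x)+O(d|\rho|+d^2)$, and $u_d(x)>0$ wherever $V_d$ attains its
minimum.
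\item[(c)] Suppose that $\rho,\rho'$ have sizes in $[N/2,2N]$ and agree with
$\rho_\emptyset$ outside $[-a\sqrt N,a\sqrt N]$. Then
$|\Phi(\rho')-\Phi(\rho)|=O_a(\sqrt N\max|h_{\rho'}-h_\rho|)$.
\end{enumerate}
\end{Lemma}

\begin{proof} (a) The number $\cE(\rho_\lambda)$ is the sum of $\kappa$ over the
hook lengths of $\lambda$. Hooks of length $j$ correspond to removable nodes of
the $j$-quotient. If its components have sizes $w_i$, there are at most
$\sum\sqrt{2w_i}\le\sqrt{2|\lambda|}$ of them. Now sum the errors $O(j^{-2})$.

(b) The partial derivative of $\cE$ with respect to $\rho(x)$ is
$$\sum_{y<x}(1-\rho(y))\kappa(x-y)-\sum_{y>x}\rho(y)\kappa(x-y),$$
and its values at $x$ and $x-d$ differ by $V_d(x)$. The second difference of
$\kappa$ is $J(j)=4/(1-4j^2)$, with Fourier series $2\pi|\sin(\theta/2)|$. We
have $V_1=\kappa+J*h_\rho$, so $J$ is the Hessian of $\cE$ in the coordinates
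$h_\rho(x)$, and $\cE$ is convex. The estimate for $V_d$ follows from
$V_d(x)=\sum_{0\le i<d}V_1(x-i)$.

The Fourier series shows that $J*\kappa+\pi^2\delta_0$ has zero second
difference. This function also tends to zero at infinity, by dominated
convergence, because $\sum J(j)=0$ and $|\kappa(x-j)-\kappa(x)|\le\kappa(j)$.
Hence it vanishes, and
$$\pi^2u_d(x)=\sum_{j\ne0}|J(j)|\,(V_d(x+j)-V_d(x)).$$
This is positive at a minimum of $V_d$.

(c) Let $L=\lceil a\sqrt N\rceil$ and $\xi=\frac12(\rho+\rho')-\rho_\emptyset$.
As $\cE$ is quadratic, $\cE(\rho')-\cE(\rho)=\sum_x(h_{\rho'}-h_\rho)(x)V_1(x)$,
where $V_1$ is taken at the midpoint:
$$V_1(x)=\kappa(x)-\sum_y\frac{\xi(y)}{x-y-\frac12}.$$
By Hilbert's inequality the last sum has $\ell^2$-norm at most
$\pi\|\xi\|_2=O(\sqrt L)$. So $\sum_{|x|\le L}|V_1(x)-\kappa(L)|=O(L)$. It
remains to note that $2\kappa(L)=\log N+O_a(1)$, that
$\log(|\rho'|!/|\rho|!)=(|\rho'|-|\rho|)(\log N+O(1))$, and that
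$|\rho'|-|\rho|=\sum_x(h_{\rho'}-h_\rho)(x)$.
\end{proof}

\begin{Lemma}\label{min} Let $d\mid N$ and $N\ge\eta d^2$. There is a density
$\rho$ of size $N$ with the following properties.
\begin{enumerate}
\item[(a)] $\rho-\rho_\emptyset$ has sum zero on each residue class modulo $d$.
\item[(b)] $\cE(\rho)\le\cE(\rho_\lambda)$ for all $\lambda\vdash N$ with empty
$d$-core.
\item[(c)] $u_d\ge0$, and $\rho=\rho_\emptyset$ outside $[-C\sqrt N,C\sqrt N]$.
\end{enumerate}
\end{Lemma}

\begin{proof} Minimize $\cE$ over the densities of size $N$ which satisfy (a)
and agree with $\rho_\emptyset$ outside $[-\Omega,\Omega]$. For large $\Omega$
we get (b). Moreover, by Lemma \ref{energy}(b), $V_d$ attains its minimum at a
point $x_0$ with $|x_0|\le\Omega-d$, and $u_d(x_0)>0$. So a little mass can be
moved from $x_0-d$ to $x_0$.

Let $\Sigma=\{x\mid\rho(x)>0,\ \rho(x-d)<1\}$. For $x\in\Sigma$ we can also move
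the same mass from $x$ to $x-d$, and this preserves all constraints. By
minimality $V_d(x)=\min V_d$, whence $u_d(x)>0$. Outside $\Sigma$ it is clear
that $u_d\ge0$.

Thus $u_d$ is a probability distribution on each residue class. Since
$\sum u_d(x)x^2\le d^3+2dN$, Jensen's inequality gives
$\min V_d\le V_d(0)\le d(\log\sqrt N+O(1))$. If $|x'-x|\le d$, then
$$V_d(x')-V_d(x)\le\sum_yu_d(y)\Bigl(\log\Bigl(1+\frac d{1+|x-y|}\Bigr)+O(1)\Bigr)
=O(d).$$
Suppose that $\rho(L)>0$ for some $L>0$. By (a) and monotonicity, $\Sigma$
contains all $x\equiv L$ with $0\le x\le L$. So $V_d\le d(\log\sqrt N+O(1))$ on
$[0,L]$. But the average of $V_d$ over $[0,L]$ is at least $d(\log L-O(1))$.
Hence $L=O(\sqrt N)$. Points $-L$ with $\rho(-L)<1$ are treated in the same way.
\end{proof}

\begin{Lemma}\label{round} Let $b\ge1$ be an integer and let
$\pi_0,\dots,\pi_{m-1}$ be probability distributions on $\{-K,\dots,K\}$. There
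are integers $c_i\in[-K,K]$ such that the errors
$$\Delta_j(t)=\sum_{i<j}\Bigl(1_{c_i>t}-\sum_{t'>t}\pi_i(t')\Bigr)$$
satisfy $|\Delta_j(t)|\le6K/b+O_b(1)$ for all $j\le m$, and
$\Delta_m(t)=O_b(1)$.
\end{Lemma}

\begin{proof} A real matrix with integral row sums can be rounded entrywise so
that the row sums are kept, and so that the sum over any initial segment of a
column, or over any final set of columns, changes by less than $1$. Indeed,
these sets form two laminar families, so their incidence matrix is totally
unimodular \cite[Theorem 41.11]{S}.

Apply this first to the matrix $(b\pi_i(t))$. It replaces $\pi_i$ by the uniform
distribution on a multiset $t_{i1}\le\dots\le t_{ib}$. The errors are at most
$(2K+1)/b$, and at most $1$ for $j=m$.

Divide $[-K,K]$ into $b$ intervals, each with at most $(2K+1)/b+1$ integers. The
{\em type} of $i$ is the list of the intervals containing $t_{i1},\dots,t_{ib}$.
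Read the indices in order, and release a batch whenever $b$ indices of one type
have accumulated. Fewer than $b^{b+1}$ indices are waiting at any time. So
renumbering by order of release changes all errors by $O_b(1)$, and so does
giving the indices left at the end the point mass at $0$.

In each batch, replace the $a$th distribution by the uniform distribution on the
$t_{ia}$, with $i$ ranging over the batch. This keeps the sum over the batch,
and each distribution is now supported in a single interval. Round a second
time to obtain the $c_i$. The new error at $t$ comes only from the columns in
the interval containing $t$. It is therefore at most $(2K+1)/b+1$, and it is at
most $1$ for $j=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sym} for $w\ge\eta p$]
Take $\rho$ from Lemma \ref{min} with $d=p$ and $N=pw$. Choose
$K=\lceil C\sqrt N/p\rceil$ so that $\rho=\rho_\emptyset$ outside $[-Kp,Kp)$.
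Then $cpK^2\le w\le pK^2$, and $K\sqrt n=O(w)$.

If $r>0$, the charges show that every $\lambda$ in $B$ has an $r$-hook whose
removal leaves a partition $\nu$ with empty $p$-core. By Lemma \ref{hook},
$\pl(\lambda)/\pl(\nu)\le(4n)^r/r!^2\le e^{4\sqrt n}$. There are at most
$e^{3\sqrt n}$ partitions of $n$, so for every $r$
\begin{equation}\label{dimB}
\dim B\le n!\,e^{-\Phi(\rho)+O(w)}.
\end{equation}

Apply Lemma \ref{round} to the distributions $\pi_i(t)=u_p(i+pt)$, with an
absolute constant $b$ to be chosen below. They have mean zero, and
$\sum_{t'>t}\pi_i(t')=\rho(i+pt)$. So the partial sums
$d_j=\sum_{i<j}c_i=\sum_t\Delta_j(t)$ satisfy
\begin{equation}\label{dj}
|d_j|\le12K^2/b+O_b(K),
\end{equation}
and $d_p=O_b(K)$. These estimates, and those of Lemma \ref{round}, persist if we
change $O_b(1)$ of the $c_i$ by $O_b(K)$. One such change gives $\sum c_i=0$.
The $p$-core $\mu$ with charges $c_i$ then has
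$$(h_\rho-h_{\rho_\mu})(j+pt)=\sum_{t'<t}\Delta_p(t')+\Delta_j(t)=O_b(K).$$
Hence $|\mu|=N+O_b(pK^2)$, and Lemma \ref{energy} gives
\begin{equation}\label{mu}
\pl(\mu)\ge e^{-\Phi(\rho)-O_b(w)}.
\end{equation}
By (\ref{size}) and (\ref{dj}), the level of $\mu$ is $w+O_b(K^2)$. We shall
adjust $\mu$, keeping (\ref{mu}), and find a simple module $L$ in $B$ with
\begin{equation}\label{L}
\pl(L)\ge p^{-w/2}e^{-O(w)}\pl(\mu).
\end{equation}
Together with (\ref{dimB}) this gives $\tau(B)\le p^{w/2}e^{O(w)}<p^w$.
\smallskip

\noindent{\it Case 1: $K\ge K_0$, where $K_0$ is a large absolute constant.}
As long as the level exceeds $w$, the largest and smallest charges differ by at
least $\max(2,cK)$. Replacing them by two nearly equal integers with the same
sum lowers the level by at least $cK^2$. After $O_b(1)$ steps the level is at
most $w$. Next choose four disjoint pairs of charges of equal parity, and
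replace each pair by two copies of its mean. The level is now $w-a$, with
$0\le a=O_b(K^2)$. Write $a$ as a sum of four squares $s^2$, and change the four
pairs by $(s,-s)$. The level becomes $w$.

If some $d_j$ is positive, the first maximum of $d_j$ has $c_{j-1}>c_j$, and
Lemma \ref{branch}(a) lowers that $d_j$ by one. Negative values are raised in
the same way by Lemma \ref{branch}(b). Starting from the simple module labelled
by $\mu$, we reach $B_0(\Sym_{pw})$ in $\sum|d_j|$ moves. The moves with
$i=0,\dots,r-1$ then lead to $B$. Each move divides $\pl$ by at most $2n$.

If $K\le p^2$, then $2n\le p^7$. By (\ref{dj}) we can choose first $b$ and then
$K_0$ so that there are at most $w/14$ moves. If $K>p^2$, then $2n\le K^4$, and
the trivial bound $d_j=O_b(pK)$ shows that the total loss is at most
$\exp(O_b(p^2K\log K))=e^{O(w)}$. In both cases (\ref{L}) holds.
\smallskip

\noindent{\it Case 2: $K<K_0$.} Now all $c_i$ and $d_j$ are $O(1)$. Read the
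$c_i$ in order, and whenever the waiting ones contain a non-empty subfamily with
sum zero, release it in decreasing order. A family of bounded integers with
bounded sum and no such subfamily has bounded size, since $y$ copies of $x$
cancel $x$ copies of $-y$. So renumbering by order of release changes the errors
by $O(1)$. The runners are now divided into segments of bounded length, on each
of which the charges decrease and have sum zero.

Set the charges to zero on $O(1)$ segments, so that the level is at most $w$,
and so that the charges vanish on the runners with $c_i^0\ne0$ and on eight
further consecutive runners. On the latter, place four pairs $(s,-s)$ which make
the level equal to $w$. Finally add $c^0$. The new core $\mu$ has the level of
$B$, and (\ref{mu}) still holds.

On each segment the partial sums of $c-c^0$ are non-negative and bounded. They
are brought to zero by $O(1)$ moves of type (a) inside the segment. Moves in
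different segments have non-adjacent residues, so they can be made
simultaneously. Thus $O(1)$ applications of Lemma \ref{branch}(a) lead to $B$,
with total loss $e^{O(\sqrt n)}$. This proves (\ref{L}).
\end{proof}

\section{Alternating groups and their double covers}

Here we supply the case of Proposition 2 that was postponed in 1.5.

\begin{Proposition}\label{alt} If $n\ge p$, then
$s(\kk_\alpha\Alt_n)>|\Alt_n|_{p'}$ for every $\alpha$.
\end{Proposition}

\begin{proof} By (\ref{cliff}) it is enough to prove the corresponding
statements for $\Sym_n$ and for the faithful modules of $2.\Sym_n$. A strict
partition $\lambda$ of $n$ with $\ell$ parts has shifted hook product
$$\bar H(\lambda)=\prod_i\lambda_i!\prod_{i<j}
\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.$$
By Schur's formula it labels one or two faithful characters, whose squared
degrees add up to $n!\,\overline{\pl}(\lambda)$, where
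$\overline{\pl}(\lambda)=2^{n-\ell}n!/\bar H(\lambda)^2$.

Suppose that $n\le\eta p^2$. Removing a first row of length $j$ divides $H$ and
$\bar H$ by at least $j!$. So the event $\lambda_1=j$ has probability at most
$(2n)^j/j!^2$ under each of the probability measures $\pl$ and $\overline{\pl}$.
With probability at least $1/2$, therefore, all rows and columns are shorter
than $p/2$. The corresponding characters have defect zero, and the claim follows.

Now let $N\ge\eta p^2$ and $K=\lceil C\sqrt N/p\rceil$. We construct a $p$-core
$\mu$ with
\begin{equation}\label{symcore}
c_0=0,\quad c_{p-i}=-c_i,\quad|\mu|=N+O(K),\quad\pl(\mu)\ge e^{-O(N/p)}.
\end{equation}
Take $\rho$ from Lemma \ref{min} with $d=1$ and size $N'=N-\lceil C_1N/p\rceil$.
It is non-increasing. Since some partition of $N'$ has $\pl\ge e^{-3\sqrt N}$,
we have $\Phi(\rho)\le O(\sqrt N)$. By convexity we may average $\rho(x)$ with
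$1-\rho(-1-x)$, and so assume that these are equal.

Use Lemma \ref{round} with $b=1$ to choose $c_1,\dots,c_{(p-1)/2}$, and define
the other charges by (\ref{symcore}). For $p\nmid x$ we have
$$(\rho_\mu-\rho)(-x)=-(\rho_\mu-\rho)(x)+u_1(x),$$
where $u_1\ge0$ has sum $1$. Runner $0$ contributes $O(K)$ to any partial sum of
$\rho_\mu-\rho$. So again $h_{\rho_\mu}-h_\rho=O(K)$. This gives the bound on
$\pl(\mu)$ and shows that $|\mu|=N'+O(N/p)$. Both conclusions survive changing
$O(1)$ charges by $O(K)$.

It remains to adjust the size
$$|\mu|=\sum_{0<i<p/2}\bigl(pc_i^2-(p-2i)c_i\bigr).$$
Set $c_i=0$ for the four indices with $p-2i\le7$. Changing at most one other
$c_i$ by $\pm1$, we obtain $N-|\mu|=pa+O(1)$ for an integer $a$. If the constant
$C_1$ is large enough, then $0\le a=O(K^2)$. Now choose the four charges so that
their squares add up to $a$. This proves (\ref{symcore}).

For $\Sym_n$ take $N=n$. For $2.\Sym_n$ take $N=2n$. In the latter case the
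symmetry says that $\mu$ has Frobenius coordinates $(\lambda_i\mid\lambda_i-1)$
for a strict partition $\lambda$, and (\ref{frob}) gives
$H(\mu)=2^\ell\bar H(\lambda)^2$. Hence $\lambda$ labels characters of defect
zero, and $\overline{\pl}(\lambda)\ge\pl(\mu)^{1/2}$. In either case we pass to
degree $n$ by $O(K)$ inductions or restrictions, each of which costs a factor at
most $2n$. We obtain a simple module $L$ of the required kind with
$(\dim L)^2\ge n!\,e^{-O(n/p)}>n!/p^{\lfloor n/p\rfloor}$.
\end{proof}

\section{Classical groups of large rank}\label{Sec-class}

In this section we prove Theorem 3 for classical groups in non-defining
characteristic whose rank exceeds an absolute constant. We refer to \cite{GM}
for unipotent characters, symbols and Lusztig induction.

Let $G$ be one of $\GL_n(q)$, $\GU_n(q)$, $\Sp_{2n}(q)$, $\SO_{2n+1}(q)$ with
$q$ odd, or $\SO^\pm_{2n}(q)$, where $p\nmid q$. The symbol $\SO$ always refers
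to the connected algebraic group. Let $e$ be the order modulo $p$ of $q$ in the
linear case, of $-q$ in the unitary case, and of $q^2$ otherwise. The
centralizer of the Sylow torus belonging to $p$ is a Levi subgroup
$L=T\times G_0$. Here $T$ is a product of $w$ cyclic groups of order $q^e\pm1$,
each with $p$-part $p^a$, and $G_0$ is a classical $p'$-group of rank
$r=n-ew\le e$. We have $|G|_p\ge p^{aw}$, and by 1.3 we may assume that $w\ge2$.
Write $N(\cdot)$ for the number of positive roots, and put $A=N(G)-N(G_0)$.

By \cite{CE}, the characters of $B_0(G)$ are parametrized by pairs $(t,\psi)$.
Here $t$ is a $p$-element of the dual group, up to conjugacy, whose centralizer
is dual to a Levi subgroup $G(t)\ge L$, and $\psi$ is a constituent of
$R_L^{G(t)}(1)$. The corresponding degree is $|G:G(t)|_{q'}\psi(1)$.

\begin{Lemma}\label{upper} In every rank,
$\dim B_0(G)\le C^w(1+p^a/ew)^wq^{2A}$. The degree polynomials of the unipotent
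characters in $B_0(G)$ have degree at most $A$. Those of degree $A$ have leading
coefficient $1$ or $1/2$, and $1$ in the linear and unitary cases.
\end{Lemma}

\begin{proof} Let $\psi$ be a constituent of $R_L^G(1)$. The $\beta$-set or
symbol $\Lambda$ of its Alvis--Curtis dual arises from that of $\St_{G_0}$ by
$w$ moves. Each move increases an entry $x$ to $x+e$, possibly changing its row.
The degree formula gives
$$\psi(1)=2^{-b(\Lambda)}q^{N(G)-a(\Lambda)}
\frac{\prod_i(1\pm q^{-d_i})}{\prod_h(1\pm q^{-h})},$$
where the $d_i$ are the degrees of the Weyl group and $h$ runs over the lengths
of the hooks and cohooks. There are $O(w)$ of these of each length, so
$\psi(1)\le C^wq^{N(G)-a(\Lambda)}$.

Up to a term depending only on the number of entries, $a(\Lambda)$ is the sum of
$\min(x,y)$ over all pairs of entries. Its value for $\St_{G_0}$ is $N(G_0)$. A
move at $x$ increases it by at least the number $j(x)$ of entries larger than
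$x$. No value occurs more than twice, so $\sum_x2^{-j(x)}\le4$. Consequently
\begin{equation}\label{sumpsi}
\sum_\psi\psi(1)\le C^wq^A.
\end{equation}
Degree $A$ is attained only if every move is made at a largest entry. Then a
symbol $\Lambda$ has at most three entries occurring just once, so
$b(\Lambda)\le1$. For partitions $b(\Lambda)=0$.

The group $G(t)$ is the product of a classical group of rank $r+ew_0$ and of
linear or unitary groups of degrees $m_i$ over the fields of order
$q^{ep^{j_i}}$, where $w_0+\sum m_ip^{j_i}=w$. Apply (\ref{sumpsi}) to each
factor, with $e=1$ for the linear and unitary ones. We find that the degrees
belonging to $t$ add up to at most $C^wq^A$.

Put $m=p^a/e$. For each $j$ there are at most $m$ orbits of eigenvalues which
give a factor with $j_i=j$. So the number of classes of $t$ is at most twice the
coefficient of $x^w$ in $(1-x)^{-1}\prod_{j\ge0}(1-x^{p^j})^{-m}$. Evaluation at
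$x=w/(2w+2m)$ bounds this by $C^w(1+m/w)^w$.
\end{proof}

For the lower bound, let $Q=q^2$ in the unitary case and $Q=q$ otherwise. Let
$\Gamma$ be the Gelfand--Graev module of $\GL_m(Q)$, and write ${}^*\!R$ for
Harish-Chandra restriction.

\begin{Lemma}\label{gg} Let $\GL_m(Q)\times H_0$ be a split Levi subgroup of a
unitary, symplectic or orthogonal group $H$. Suppose that $m$ is large and that
$H_0$ is a $p'$-group of rank at most $2m$. If $Y$ is a $\kk H$-module and
${}^*\!R\,Y$ contains $\Gamma\otimes\sigma$, where $\sigma\in\Irr(H_0)$, then
$$\dim Y\ge c\,\frac{\log m}m\,|H:H_0|_{q'}\,\sigma(1).$$
\end{Lemma}

\begin{proof} Let $\sigma$ lie in the Lusztig series of $s_0$. For
$\sqrt m\le j<m/2$ consider the torus
$T_j=\F_{Q^j}^\times\times\F_{Q^{m-j}}^\times$ of $\GL_m(Q)$. Call $s\in T_j$
{\em good} if the $2m$ eigenvalues which it contributes on the natural module of
$H^*$ are distinct and differ from those of $s_0$. This excludes
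$O(iQ^{i/2}+m)$ elements of each factor $\F_{Q^i}^\times$. On the other hand,
$(Q^i-1)_p\le iQ^{i/5}$ unless $i$ is one of the first four multiples of the
order of $Q$ modulo $p$. So for all but eight values of $j$, at least half of
the $p'$-elements of $T_j$ are good. They form at least $|T_j|_{p'}/(2j(m-j))$
classes of $\GL_m(Q)$.

For a good $p'$-element $s$, the centralizer of $(s,s_0)$ in $H^*$ lies in the
dual Levi subgroup. Harish-Chandra induction is therefore a Morita equivalence
between the sums of blocks labelled by $(s,s_0)$ \cite{BoR}. The $s$-component
of $\Gamma$ has dimension $|T_j|_p|\GL_m(Q):T_j|_{q'}$. Hence the
$(s,s_0)$-component of $Y$ has dimension at least
$|H:H_0|_{q'}\sigma(1)/|T_j|_{p'}$. At most four of our classes fuse in $H^*$,
and $\sum_j1/(j(m-j))\ge c(\log m)/m$.
\end{proof}

\begin{Proposition}\label{lower} For large $n$, some
$\varphi\in\Irr_p(B_0(G))$ has $\varphi(1)\ge c\,q^A(\log n)/n$.
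\end{Proposition}

\begin{proof} Put $k=ew$. If $r=0$ and $G$ is linear, unitary or
$\SO_{2n}^\pm(q)$, replace $(r,k)$ by $(1,n-1)$. This does not change $A$, and
the character $\chi$ chosen below is then $\St$, which lies in $B_0(G)$.

Let $G=\GL_n(q)$. The unipotent character $\chi$ labelled by $(r,1^k)$ lies in
$B_0(G)$. Its highest derivative is the trivial character of $\GL_{r-1}(q)$
\cite[\S13]{Ze}. So its restriction to the stabilizer of a vector has a
constituent of degree $\prod_{i=r}^{n-1}(q^i-1)\ge cq^A$. This constituent has
defect zero, and the claim follows. (For $\GL_n$, such bounds are also contained
in \cite{BK}.) From now on $G$ preserves a form.
\smallskip

\noindent{\it Step 1. Descents.} Let $X$ be a totally singular subspace of
dimension $m$, with stabilizer $N_X\rtimes(\GL_m(Q)\times G_1)$. Let $v$ be a
non-zero vector in the natural module of $G_1$. We use the following data.
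$$\begin{array}{l|c|c|c|c}
G&m&v&H&H_0\\ \hline
\SO_{2n+1},\ \mbox{or } \Sp_{2n}\ (q\mbox{ even})&k&\mbox{non-singular}
 &\SO^+_{2n}&\SO^+_{2r}\\
\SO^\pm_{2n}&k&\mbox{non-singular}&\SO_{2n-1}&\SO_{2r-1}\\
\GU_n\ (k\mbox{ even})&k/2&\mbox{non-singular}&\GU_{n-1}&\GU_{r-1}\\
\GU_n\ (k\mbox{ odd})&(k-1)/2&\mbox{singular}&\GU_{n-2}&\GU_{r-1}\\
\Sp_{2n}\ (q\mbox{ odd})&k-1&\mbox{singular}&\Sp_{2n-2}&\Sp_{2r}
\end{array}$$
For $\Sp_{2n}$ with $q$ even, $v$ stands for a split quadratic form which
polarizes to the symplectic form and is fixed by $\GL_m(q)$. In every case $H$
and $H_0$ are the connected reductive parts of the stabilizers $G_v$ and
$(G_1)_v$.

The map $g\mapsto gv-v$ identifies $N_X/(N_X\cap G_v)$ with $X$. (For a
quadratic form, $gv-v$ is the square of the linear form given by an element of
$X$.) Let $Y$ be a $G$-module in characteristic $0$ or $p$, and let $Y'$ be the
space of fixed points of $N_X\cap G_v$. Then $Y'$ is a module for
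$\Aff_m\times(G_1)_v$, where $\Aff_m=X\rtimes\GL_m(Q)$.

We recall from \cite[\S13]{Ze} that a non-degenerate character of the
unitriangular subgroup of $\Aff_m$ induces an irreducible character $\pi$, of
$p$-defect zero, whose restriction to $\GL_m(Q)$ is $\Gamma$. It is the only
irreducible character which is non-trivial on $X$ and whose restriction to
$\GL_m(Q)$ has a cuspidal constituent. The {\em descent} of $Y$ is the
$(G_1)_v$-module $\operatorname{Hom}_{\Aff_m}(\pi,Y')$. It is an eigenspace of a
unipotent subgroup, so its formation is exact and commutes with reduction modulo
$p$.

If $v$ is non-singular, then $Y'={}^*\!R(Y|_H)$ as a module for
$\GL_m(Q)\times H_0$.

If $v$ is singular, then $G_v=E\rtimes H$ for a Heisenberg group $E$. For each
non-trivial character $\zeta$ of $Z(E)\cong\F_q$, the $\zeta$-eigenspace of $Y$
is $\omega_\zeta\otimes Y_\zeta$. Here $Y_\zeta$ is an $H$-module and
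$\omega_\zeta$ is the Weil module, of dimension $q^{n-1}$ for $\Sp_{2n}$ and
$q^{n-2}$ for $\GU_n$. By \cite{G}, the fixed points of $X\le E$ on
$\omega_\zeta$ afford $\xi\otimes\omega'_\zeta$, and the unipotent radical of
the stabilizer of $X$ in $H$ acts trivially on them. In this formula
$\omega'_\zeta$ is the Weil module of $(G_1)_v$, and $\xi$ is a linear character
of $\GL(X)$, of order $2$ in the symplectic case. Thus the $\zeta$-eigenspace of
$Y'$ is $\omega'_\zeta\otimes\xi\otimes{}^*\!R\,Y_\zeta$.

Since $\xi\otimes\Gamma\cong\Gamma$, we obtain the following.
\begin{itemize}
\item[$(*)$] If the descent of $Y$ contains $\sigma$, respectively
$\omega'_\zeta\otimes\sigma$, where $\sigma\in\Irr(H_0)$, then
${}^*\!R(Y|_H)$, respectively ${}^*\!R\,Y_\zeta$, contains
$\Gamma\otimes\sigma$.
\end{itemize}

\noindent{\it Step 2. A character of $B_0(G)$ with non-zero descent.} For
$\GU_n(q)$ take the unipotent character $\chi$ labelled by $(r,1^k)$. It occurs
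in the generalized Gelfand--Graev character of Jordan type $(k+1,1^{r-1})$
\cite{Ka}. By the definition of that character, this says that the descent of
$\chi$ is non-zero and, for odd $k$, that it has a non-zero $\zeta$-eigenspace
with $\zeta\ne1$.

For the other groups consider the symbols
$$\begin{array}{ll}
(\{0,\dots,k-1,k+r\},\{1,\dots,k\})\ \mbox{ and}&\\
\qquad(\{0,\dots,k\},\{1,\dots,k-1,k+r\})&\mbox{for }\SO_{2n+1},\ \Sp_{2n},\\
(\{1,\dots,k,k+r\},\{0,\dots,k\})&\mbox{for }\SO^+_{2n},\\
(\{0,\dots,k,k+r\},\{1,\dots,k\})&\mbox{for }\SO^-_{2n}.
\end{array}$$
Moving an entry $k$ to the vacant position $0$ leaves the symbol of a trivial
character of rank $r$. For each group this can be done both by removing a
$k$-hook and by removing a $k$-cohook. Removing a $k$-hook preserves the
$e$-core, and also the $e$-cocore if $w$ is even. Removing a $k$-cohook
preserves the $e$-cocore if $w$ is odd. So one of the listed symbols labels a
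character $\chi$ of $B_0(G)$.

Put $j=r-1$ for $\SO^\pm_{2n}$ and $j=r$ otherwise. By Pieri's rule, the
Harish-Chandra restriction of $\chi$ to the Levi subgroup $\GL_j(q)\times G_2$
contains $1\otimes\St$. Choose $X$ and $v$ in the natural module of $G_2$. For
$G_2$ the descent of $\St$ is its Whittaker space, which is non-zero for each
$\zeta\neq1$. So $(*)$ applies to $\St$.

Fix a cuspidal character $\vartheta$ of $\GL_m(q)$; it is a constituent of
$\Gamma$. Vectors fixed by the unipotent radical belonging to
$\GL_j(q)\times G_2$ are also fixed by its intersection with $G_v$. Hence the
Harish-Chandra restriction of $\chi|_H$, respectively $\chi_\zeta$, to
$\GL_j(q)\times\GL_m(q)$ contains $1\otimes\vartheta$, respectively
$\xi\otimes\vartheta$. Harish-Chandra restriction is transitive and does not
depend on the parabolic subgroup. So the restriction to $\GL_m(q)\times H_0$
contains some $\vartheta\otimes\sigma$, where $\sigma$ lies over the character
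$1$, respectively $\xi$, of $\GL_j(q)$.

The $X$-fixed part of $\chi'$ is a Harish-Chandra restriction of $\chi$. It is
unipotent, and so has no cuspidal constituent on $\GL_m(q)$. Therefore $\sigma$,
respectively $\omega'_\zeta\otimes\sigma$, occurs in the descent of $\chi$. For
$\Sp_{2n}$ with $q$ odd and $r>0$, the character $\sigma$ lies in the Lusztig
series of an involution with centralizer ${\rm O}^+_{2r}(q)$. Thus
$\sigma(1)\ge q^r/2$ in that case, and this is also true for $r=0$.
\smallskip

\noindent{\it Step 3. The degree.} Since $H_0$ is a $p'$-group, the same
constituent occurs in the descent of some Brauer constituent $\varphi$ of
$\chi$. Apply $(*)$ and Lemma \ref{gg}. In the first three rows of the table
$|H:H_0|_{q'}\ge cq^A$, and we are done. In the last two rows, at least
$(q-1)/2$ characters of $Z(E)$ are conjugate to $\zeta$ under $N_G(E)$. So
$\varphi(1)$ is at least $c(\log n)/n$ times
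$$q\cdot q^{n-2}\cdot q^{\binom{n-1}2-\binom r2}\qquad\mbox{or}\qquad
q\cdot q^{n-1}\cdot q^{n(n-1)-r(r+1)}\cdot q^r,$$
respectively. Both expressions equal $q^A$.
\end{proof}

We can now finish the case of large rank. By Lemma \ref{upper} and Proposition
\ref{lower},
$$\frac{\dim B_0(G)}{|G|_p\,\varphi(1)^2}\le
C^w\Bigl(\frac1p+\frac1{ew}\Bigr)^w\frac{n^2}{(\log n)^2}.$$
We have $e<p$ and $n\le e(w+1)$. Bound two of the $w$ factors by
$2/e\le2(w+1)/n$, and the others by $1/p+2/n$. For large $n$ and $p$, the
right-hand side is then $O(2^{-w}(\log n)^{-2})$, which is less than $1$.

Let $S=G'/Z(G')$. If $p\nmid|G:G'|$, then $\tau(B_0(S))=\tau(B_0(G))$ by
(\ref{coprime}), and Theorem 3 follows for $S$. Otherwise $G$ is linear or
unitary, $e=1$ and $w=n$. The constituents of $\varphi|_{G'}$ belong to $B_0(S)$
and have degree at least $\varphi(1)/n$. Moreover
$\dim B_0(S)\le\dim B_0(G)/|G:G'|_p$ and $|S|_p\ge|G'|_p/n$. So we lose at most
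a factor $n^3$, which is absorbed by $2^{-w}=2^{-n}$.

\section{Groups of Lie type of bounded rank}

It remains to prove Theorem 3 for groups of Lie type of bounded rank, in
non-defining characteristic and with non-cyclic Sylow $p$-subgroups. There are
finitely many types, so we fix one, and in this section constants may depend on
it. As $p$ is large, (\ref{coprime}) allows us to work with a group
$G=\mathbf G^F$ of adjoint type. Let $W$ be the Weyl group. Note that
$q\to\infty$ as $p\to\infty$.

The following is a consequence of Eteve's construction of projective modules,
which was found independently by Zhu.

\begin{Lemma}\label{tilt} The multiplicity of a unipotent character in a
projective indecomposable character of $G$ is at most $2^{N(G)}|W|$.
\end{Lemma}

\begin{proof} We use the following results of \cite[\S\S1.2, 2.2, 2.3]{E}. There
is a tilting sheaf $T_{x,\theta}$ for each $x\in W$ and each $p'$-character
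$\theta$ of the torus $T_x$ of type $x$. A functor ${\rm ch}$ sends these
sheaves to projective modules, which together generate the derived category of
$G$. Each $T_{x,\theta}$ is filtered by standard objects $\Delta_{y,\theta'}$,
and ${\rm ch}(\Delta_{y,\theta'})$ is the $\theta'$-part of the cohomology
complex of the Deligne--Lusztig variety $Y(\dot y)$, shifted by $\ell(y)$. Its
character is $\pm\sum R_{T_y}^G(\theta'\theta'')$, summed over the characters
$\theta''$ of $p$-power order. Finally, $T_{x,\theta}$ is a direct summand of
the image of the free-monodromic tilting sheaf with the same label, under a
functor which preserves standard objects.

It follows that a projective indecomposable module with a unipotent constituent
is a summand of some ${\rm ch}(T_{x,1})$. The corresponding free-monodromic
sheaf is a summand of the convolution of the tilting sheaves of simple
reflections along a reduced word for $x$ \cite[\S7.4]{BR}. That convolution has
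$2^{\ell(x)}$ standard factors. Each factor contributes at most
$|\langle\chi,R_{T_y}^G(1)\rangle|\le|W|$ to the multiplicity of a unipotent
character $\chi$.
\end{proof}

Let $L$ again be the centralizer of the Sylow torus belonging to $p$, let $W_L$
be its relative Weyl group, and put $A=N(G)-N(L)$. A Sylow $p$-subgroup $D$ is
central in $L$, and $W_L$ acts faithfully on it. By Burnside's transfer theorem,
$W_L\neq1$.

The parametrization of $\Irr(B_0(G))$ by pairs $(t,\psi)$, recalled in Section
\ref{Sec-class}, holds here as well \cite{CE}. (Among the Suzuki and Ree groups
only ${}^2F_4$ occurs. There $L$ is a torus, and the blocks are given in
\cite{M2}.) The constituents of $R_L^{G(t)}(\St_L)$ have $a$-value at least
$N(L)$ \cite[Chapter 4]{Lu}. By Alvis--Curtis duality, all degrees in $B_0(G)$
are therefore $O(q^A)$.

Outside a bounded number of proper subgroups of a Sylow $p$-subgroup of the dual
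group, the element $t$ has $G(t)=L$ and lies in a regular $W_L$-orbit. Each such
orbit gives one character, of degree $|G:L|_{q'}=(1+o(1))q^A$. The other
elements $t$ give $O(|D|/p)$ characters. So, as $p\to\infty$,
\begin{equation}\label{bounded}
\dim B_0(G)\le(1+o(1))\frac{|D|}{|W_L|}\,q^{2A}.
\end{equation}

The unipotent characters of $B_0(G)$ form a basic set \cite{GH}. Their
decomposition matrix has bounded size and determinant $\pm1$, and its entries
are bounded by Lemma \ref{tilt}. Its inverse therefore has bounded integral
entries. Write $\chi(1)=(a_\chi+o(1))q^A$ for these characters, where $a_\chi$
is the coefficient of $q^A$ in the degree polynomial. Then each Brauer degree
has the form $\varphi(1)=(b_\varphi+o(1))q^A$, where $b_\varphi\ge0$ is an
integral combination of the $a_\chi$. Some $a_\chi$ is non-zero, because
$R_L^G(1)$ has degree $\pm|G:L|_{q'}$. Hence some $b_\varphi$ is positive.

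If $L$ is a torus, then only $\St$ has $a_\chi\ne0$. In this case, and for
linear and unitary groups by Lemma \ref{upper}, the $a_\chi$ are integers. So
some $b_\varphi\ge1$, while $|W_L|\ge2$.

For the other classical groups with $L$ not a torus, we have
$a_\chi\in\frac12\Z$ by Lemma \ref{upper}, and $|W_L|=(2e)^ww!\ge8$. Among the
exceptional groups with $D$ non-cyclic, $L$ fails to be a torus only for
$E_7(q)$ with $p\mid q^2+1$. There $N(L)=3$ and $|W_L|=96$. The families of
$E_7$ with $a$-value $3$ have one or four members, so again
$a_\chi\in\frac12\Z$. In these cases some $b_\varphi\ge1/2$.

In every case (\ref{bounded}) gives $\tau(B_0(G))\le(\frac12+o(1))|D|$. Together
with 1.3, 1.4, Proposition \ref{sym} and Section \ref{Sec-class}, this proves
Theorem 3.

\begin{thebibliography}{99}
\bibitem{BR} R. Bezrukavnikov, S. Riche, A topological approach to Soergel
theory, arXiv:1807.07614.
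\bibitem{BoR} C. Bonnaf\'e, R. Rouquier, Cat\'egories d\'eriv\'ees et
vari\'et\'es de Deligne--Lusztig, Publ. Math. IH\'ES 97 (2003).
\bibitem{BK} J. Brundan, A. Kleshchev, Lower bounds for degrees of irreducible
Brauer characters of finite general linear groups, J. Algebra 223 (2000).
\bibitem{CE} M. Cabanes, M. Enguehard, On unipotent blocks and their ordinary
characters, Invent. Math. 117 (1994).
\bibitem{E} A. Eteve, Tilting representations of finite groups of Lie type,
arXiv:2412.13326.
\bibitem{GGP} W. T. Gan, B. Gross, D. Prasad, Symplectic local root numbers,
central critical $L$-values, and restriction problems in the representation
theory of classical groups, Ast\'erisque 346 (2012).
\bibitem{GH} M. Geck, G. Hiss, Basic sets of Brauer characters of finite groups
of Lie type, J. Reine Angew. Math. 418 (1991).
\bibitem{GM} M. Geck, G. Malle, {\em The Character Theory of Finite Groups of
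Lie Type}, Cambridge Univ. Press, 2020.
\bibitem{G} P. G\'erardin, Weil representations associated to finite fields,
J. Algebra 46 (1977).
\bibitem{HW} T. Holm, W. Willems, A local conjecture on Brauer character degrees
of finite groups, Trans. Amer. Math. Soc. 359 (2007), 591--603.
\bibitem{H} J. E. Humphreys, {\em Modular Representations of Finite Groups of
Lie Type}, Cambridge Univ. Press, 2006.
\bibitem{Ka} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola
duality, Adv. Stud. Pure Math. 6 (1985).
\bibitem{KW} M. Kiyota, T. Wada, Some remarks on eigenvalues of the Cartan
matrix in finite groups, Comm. Algebra 21 (1993).
\bibitem{K} A. Kleshchev, {\em Linear and Projective Representations of
Symmetric Groups}, Cambridge Univ. Press, 2005.
\bibitem{LZ} H. Li, K. Zhang, On the sum of squares of irreducible Brauer
character degrees in blocks, arXiv:2604.10903.
\bibitem{LS} B. Logan, L. Shepp, A variational problem for random Young
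tableaux, Adv. Math. 26 (1977).
\bibitem{Lu} G. Lusztig, {\em Characters of Reductive Groups over a Finite
Field}, Princeton Univ. Press, 1984.
\bibitem{M2} G. Malle, Die unipotenten Charaktere von ${}^2F_4(q^2)$,
Comm. Algebra 18 (1990).
\bibitem{M} G. Malle, On Willems' conjecture on Brauer character degrees,
Adv. Math. 380 (2021); arXiv:2012.08765.
\bibitem{N} G. Navarro, {\em Characters and Blocks of Finite Groups},
Cambridge Univ. Press, 1998.
\bibitem{NS} G. Navarro, B. Sambale, A counterexample to Feit's Problem VIII on
decomposition numbers, J. Algebra 477 (2017).
\bibitem{NO} N. Nekrasov, A. Okounkov, Seiberg--Witten theory and random
partitions, in {\em The Unity of Mathematics}, Birkh\"auser, 2006.
\bibitem{S} A. Schrijver, {\em Combinatorial Optimization}, Springer, 2003.
\bibitem{TV} H. P. Tong-Viet, Some conjectures on Brauer character degrees,
J. Algebra 550 (2020).
\bibitem{VK} A. Vershik, S. Kerov, Asymptotics of the largest and the typical
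dimensions of irreducible representations of a symmetric group,
Funct. Anal. Appl. 19 (1985).
\bibitem{W} W. Willems, On degrees of irreducible Brauer characters,
Trans. Amer. Math. Soc. 357 (2005), 2379--2387.
\bibitem{Ze} A. Zelevinsky, {\em Representations of Finite Classical Groups},
Lecture Notes in Math. 869, Springer, 1981.
\bibitem{Z} J. Zeng, Decomposition of Cartan matrix and conjectures on Brauer
character degrees, arXiv:0707.3495.
\end{thebibliography}

\end{document}
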